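\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nnz}{\operatorname{nnz}}

\title{Fixed point random walks with moving walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct two fixed point random walks for online vector balancing against an oblivious adversary. Given $t$ vectors in $[-1,1]^n$ of Euclidean norm at most $\sqrt d$, they assign signs $\pm1$ with prefix discrepancy $O(\sqrt d+\sqrt{\log(2d)\log(nt)})$, under a side condition on either the dimension or the row norms. We also prove a matching lower bound. In particular, the online Spencer problem has value $\Theta(\sqrt n+\sqrt{\log n\log t})$ for all $t\ge n$, and this is attained in linear time. With no side condition the bound is $O(\sqrt d+\log(2d)\sqrt{\log(nt)})$, whose case $d=1$ is the online form of Banaszczyk's bound.
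\end{abstract}
\maketitle

\section{Introduction}
Vectors $v_1,\ldots,v_t\in\R^n$ are chosen by an oblivious adversary and revealed one at a time. Each must receive a sign $\epsilon_i\in\{\pm1\}$ on arrival, and the aim is to minimize the \emph{prefix discrepancy} $\max_{t'\le t}\|\sum_{i\le t'}\epsilon_iv_i\|_\infty$. When all vectors are known in advance and only the final sum matters, Spencer \cite{Spe85} showed that $O(\sqrt n)$ is achievable for $n$ vectors in $[-1,1]^n$. For vectors of Euclidean norm at most one, Banaszczyk's bound $O(\sqrt{\log n})$ \cite{Ban98} was recently improved to a constant by Guo, Fang, and Lu \cite{GFL26}.

For the online problem with $\|v_i\|_2\le1$ and failure probability $\delta$, Alweiss, Liu, and Sawhney \cite{ALS21} obtained $O(\log(nt/\delta))$. Liu, Sah, and Sawhney \cite{LSS22} introduced walks which fix a Gaussian distribution, and obtained $O(\sqrt{\log(nt/\delta)})$ with signs in $\{\pm1,2\}$. Kulkarni, Reis, and Rothvoss \cite{KRR24} achieved $O(\sqrt{\log t})$ with true signs and proved that this is optimal. Aden-Ali \cite{Ade26} then achieved it in linear time by coupling three fixed point walks.

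Any asymptotic improvement must therefore use more information about the vectors. For edge vectors $e_a-e_b$, Lei \cite{Lei26} obtained $O((\log t)^{1/3})$. Our subject is the gain which comes from having small entries. We normalize so that
\begin{equation}\label{eq:adm}
\|v_i\|_\infty\le1,\qquad \|v_i\|_2^2\le d,
\end{equation}
where $d\ge1$. The case $d=1$ is the problem above, the case $d=n$ is Spencer's setting, and $d$-sparse vectors in $[-1,1]^n$ form the Beck--Fiala setting. The best previous result known to us is the following. Altschuler and Tikhomirov \cite{AT26} proved it for sparse vectors with any fixed exponent larger than $2$, and the stated form is due to Hmadi \cite{Hma26}.

\begin{theorem}[\cite{AT26,Hma26}]\label{thm:old}
If $d\ge C\log t\,(\log\log t)^2$ and \eqref{eq:adm} holds, then an online algorithm has prefix discrepancy $O(\sqrt d)$ with high probability.
\end{theorem}

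The lower bound of \cite{KRR24} only rules out this conclusion for $d=o(\log t)$. Our main theorem applies to every $d$ and $t$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\Delta\ge3$, $\delta\in(0,1/2)$, and $L=\log(nt/\delta)$. Suppose that $v_1,\ldots,v_t\in\R^n$ satisfy \eqref{eq:adm} and that $\sum_i v_i(u)^2\le\Delta$ for each coordinate $u$. There is an online algorithm, given $n,t,d,\Delta,\delta$, which assigns signs $\pm1$ and with probability at least $1-\delta$ has prefix discrepancy
\[O\Big(\sqrt d+\sqrt{L\log 2d}+\min\big\{\sqrt L\,\log\log 4n,\ \sqrt{\log\Delta}\,\log 2d\big\}\Big).\]
\end{theorem}

One may always take $\Delta=t+2$, so the bound is always $O(\sqrt d+\sqrt L\log2d)$. At $d=1$ this is the bound of \cite{LSS22}, with true signs as in \cite{KRR24,Ade26}. For $n\le t^{O(1)}$ it also contains Theorem~\ref{thm:old}. The main point is that $\log2d$ can be replaced by $\sqrt{\log2d}$ when $n$ or $\Delta$ is not too large, and that this is optimal.

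\begin{theorem}\label{thm:lower}
Let $t\ge d\ge4$ and $n\ge d$ be integers. For every randomized online algorithm there is a fixed sequence of $t$ vectors in $[-1,1]^n$, each $d$-sparse, on which the prefix discrepancy is $\Omega(\sqrt d+\sqrt{\log d\log t})$ with probability greater than $1/2$. If $n\ge dt$, the sequence may be chosen with $\sum_iv_i(u)^2\le d+\log t$ for all $u$.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $t\ge d\ge4$ be integers. The least prefix discrepancy which can be guaranteed online with probability $1-1/t$ is $\Theta(\sqrt d+\sqrt{\log d\log t})$ for each of the following classes of inputs.
\begin{enumerate}
\item[(a)] The $d$-sparse vectors in $[-1,1]^n$, where $d\le n\le\exp\exp\sqrt{\log d}$. This includes Spencer's setting $n=d$.
\item[(b)] The $d$-sparse vectors with entries in $[-1,1]$, in unrestricted dimension, with squared row norms at most $\Delta$. Here $\Delta\ge d+\log t$ and $\log\Delta=O(d/\log^2d+\log t/\log d)$.
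\end{enumerate}
\end{corollary}

In these classes, $O(\sqrt d)$ is therefore achievable exactly when $d=\Omega(\log t\log\log t)$. We do not know whether the last term of Theorem~\ref{thm:main} can always be deleted. When $n$ and $\Delta$ are both very large, our bounds can differ by a factor $\sqrt{\log 2d}$.

We use the fixed point method of \cite{LSS22}, with the Metropolis step and coupling of \cite{Ade26}. The use of a product density with steep walls, and the curvature criterion in Lemma~\ref{lem:step}, come from \cite{AT26}, which builds on Smirnov and Vershynin \cite{SV26}. Near such a wall the density can be too sharply peaked along $v_i$ to permit a step. Making this rarer than $1/t$ calls for a gentle, and hence distant, wall; see \cite[Section~3.1]{AT26}. Our observation is that a steep wall can be used instead, provided it gives way in these rare situations.

The first walk moves the wall in all coordinates at once, using the classical hyperbolic cosine potential \cite{Spe77} as a non-product factor in the density. The second moves it only on the support of the current vector. Its auxiliary level is in the spirit of simulated tempering \cite{MP92}, and its analysis uses an independence property analogous to Burke's theorem \cite{Bur56}.

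Section~\ref{sec:fixed} treats a fixed wall, and Sections~\ref{sec:ceiling} and~\ref{sec:moving} construct the two walks. Section~\ref{sec:alg} turns them into signing algorithms, and Section~\ref{sec:lower} proves the lower bound.

\subsection{Notation}
Logarithms without a base are natural, $x_+=\max(x,0)$, and $x(u)$ is the $u$th coordinate of $x$. We identify a density with its measure. A vector is \emph{admissible} if it satisfies \eqref{eq:adm}, and $\nnz$ is the total number of nonzero entries in the input. We write $D_vf(x)=f(x+v)+f(x-v)-2f(x)$. Throughout,
\[\Lambda=\log(100nt/\delta)=O(L),\qquad \sigma=7\sqrt\Lambda,\qquad R=80\sqrt d+5\sigma.\]

\section{Fixed wall walk}\label{sec:fixed}
\begin{definition}\label{def:step}
Let $\mu$ be a positive density on $\R^n$. A \emph{$\mu$-step along $v$} moves $x$ to $x+\eta v$, where $\eta=\pm1$ with probabilities
\[p^\pm(x)=\frac13\min\Big\{1,\frac{\mu(x\pm v)}{\mu(x)}\Big\}\]
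and $\eta=0$ otherwise. The point $x$ is \emph{$(\mu,v)$-balanced} if $p^+(x)+p^-(x)\ge1/3$.
\end{definition}

\begin{lemma}[\cite{Ade26,AT26}]\label{lem:step}
A $\mu$-step preserves $\mu$. If $\mu(x+v)\mu(x-v)\ge\mu(x)^2/4$, or equivalently $D_v(-\log\mu)(x)\le2\log2$, then $x$ is $(\mu,v)$-balanced.
\end{lemma}
\begin{proof}
The step is reversible, since $\mu(x)p^+(x)=\mu(x+v)p^-(x+v)$. The two ratios $\mu(x\pm v)/\mu(x)$ have product at least $1/4$, and hence sum at least $1$. This remains true after capping each ratio at $1$.
\end{proof}

Our densities are built from a core and a wall. Let $s(x)=\max(R-|x|,\sigma)$, and let $V$ be the even function on $\R$ with $V(0)=0$ and $V''=2/s^2$. The \emph{core} is the probability density $\rho\propto e^{-V}$. The \emph{wall} at position $b>0$ with scale $\ell\ge1$ is
\[\phi_{b,\ell}(x)=\frac1d\Big(\cosh\frac{(|x|-b)_+}{\ell}-1\Big).\]
The following elementary estimates are proved in Appendix~\ref{sec:app}.

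\begin{lemma}\label{lem:core}
If $X\sim\rho$, then $\E s(X)^{-2}\le60/R^2$ and $\PP(|X|\le R)\ge1/2$. If also $b\ge R+\sigma^2/\ell$, then $\E\phi_{b,\ell}(X)\le1/d$. For all $x\in\R$, $|a|\le1$, $b>0$, and $\ell\ge1$,
\[D_aV(x)\le\frac{8a^2}{s(x)^2},\qquad D_a\phi_{b,\ell}(x)\le\frac{ea^2}{\ell^2}\Big(\phi_{b,\ell}(x)+\frac1d\Big).\]
\end{lemma}

\begin{definition}\label{def:wall}
Given $\beta\ge1$, set $\ell=\sqrt{60\beta}$, $b=R+\sigma^2/\ell$, and $\phi=\phi_{b,\ell}$. For $\tau\ge0$ define the probability density
\[\rho_\tau(x)=Z_\tau^{-1}\rho(x)\exp\big(-\beta e^{-\tau}\phi(x)\big).\]
Given an admissible $v$, write $w_u=v(u)^2$. For integers $j\ge0$ and $x\in\R^n$, put
\[\mu_j(x)=\prod_u\rho_{jw_u}(x(u)),\qquad S_j(x)=\sum_uw_ue^{-jw_u}\phi(x(u)),\qquad K(x)=\sum_u\frac{8w_u}{s(x(u))^2}.\]
\end{definition}

Note that $\mu_0$ does not depend on $v$. Part (c) of the next lemma drives both walks: at a point where the wall is too curved, moving it outward greatly increases the density.

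\begin{lemma}\label{lem:wall}
For every $\beta\ge1$, admissible $v$, and $j\ge0$, the following hold.
\begin{enumerate}
\item[(a)] $D_v(-\log\mu_j)\le K+(S_j+1)/21$.
\item[(b)] $\mu_j(K>1/3)\le e^{-\Lambda}$.
\item[(c)] If $S_j(x)>6$, then $\mu_{j+1}(x)\ge e^{2\beta}\mu_j(x)$.
\item[(d)] If $X\sim\rho_0$ and $m>0$, then $\PP\big(|X|\ge b+\ell\log(2+2dm/\beta)\big)\le2e^{-m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), sum the last two inequalities of Lemma~\ref{lem:core} over the coordinates, and use $e\beta/\ell^2=e/60<1/21$ and $\sum_uw_u\le d$.

The ratio $\rho_\tau/\rho$ is nonincreasing in $|x|$, whereas $s^{-2}$ and $\phi$ are nondecreasing in $|x|$. Chebyshev's association inequality and Lemma~\ref{lem:core} therefore give
\begin{equation}\label{eq:means}
\E_{\rho_\tau}s^{-2}\le60/R^2,\qquad\E_{\rho_\tau}\phi\le1/d.
\end{equation}
Let $\theta=\sigma^2/8$. Under $\mu_j$, the variable $K$ is a sum of independent terms in $[0,1/\theta]$, and $\E K\le480d/R^2\le1/12$. As $e^y\le1+2y$ on $[0,1]$, we have $\E e^{\theta K}\le e^{\theta/6}$. Markov's inequality gives $\mu_j(K>1/3)\le e^{-\theta/6}\le e^{-\Lambda}$, which is (b).

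By \eqref{eq:means}, $\frac{\partial}{\partial\tau}\log Z_\tau=\beta e^{-\tau}\E_{\rho_\tau}\phi\le\beta/d$. Since $1-e^{-w}\ge w/2$ on $[0,1]$,
\[\log\frac{\mu_{j+1}(x)}{\mu_j(x)}=\sum_u\Big(\beta e^{-jw_u}(1-e^{-w_u})\phi(x(u))-\log\frac{Z_{(j+1)w_u}}{Z_{jw_u}}\Big)\ge\frac\beta2S_j(x)-\beta,\]
which gives (c). Finally, $Z_0\ge\rho([-R,R])\ge1/2$, and $\beta\phi(X)\ge m$ on the event in (d). This proves (d).
\end{proof}

\section{Ceiling walk}\label{sec:ceiling}
The first walk starts from a gentle wall, and then places a steep ceiling just above the typical largest coordinate.

\begin{definition}\label{def:ceiling}
Take $\beta=\Lambda$ in Definition~\ref{def:wall}, and set
\[B=b+\ell\log\Big(2+\frac{2d\log4n}{\Lambda}\Big),\qquad\beta_*=\max\Big\{1,\frac{\Lambda}{\log2d}\Big\},\qquad\ell_*=\sqrt{60\beta_*}.\]
Let $\Sigma(x)=\sum_u\phi_{B,\ell_*}(x(u))$, and let $\nu$ be the probability density proportional to $\mu_0\cdot(1+\Sigma)^{-\beta_*}$. The \emph{ceiling walk} takes a $\nu$-step along each incoming vector.
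\end{definition}

\begin{lemma}\label{lem:ceiling}
Let $X\sim\nu$ and let $v$ be admissible. Then $X$ is $(\nu,v)$-balanced with probability at least $1-4e^{-\Lambda}$. Moreover, $\|X\|_\infty<B+2\ell_*\log2d$ with probability at least $1-2e^{-\Lambda}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:wall}(d) with $m=\log4n$ and a union bound, the cube $[-B,B]^n$ has $\mu_0$-measure at least $1/2$. Since $\Sigma$ vanishes on this cube,
\begin{equation}\label{eq:dom}
\nu\le2\mu_0\cdot(1+\Sigma)^{-\beta_*}\le2\mu_0.
\end{equation}
Concavity of the logarithm and Lemma~\ref{lem:core} give, at every point,
\[\beta_*D_v\log(1+\Sigma)\le\beta_*\frac{D_v\Sigma}{1+\Sigma}\le\frac{e\beta_*}{\ell_*^2}<\frac1{21}.\]
Thus if $K(x)\le1/3$ and $S_0(x)\le6$, then $D_v(-\log\nu)(x)\le2/3+1/21<2\log2$ by Lemma~\ref{lem:wall}(a), and $x$ is balanced. Integrating Lemma~\ref{lem:wall}(c) gives $\mu_0(S_0>6)\le e^{-2\Lambda}$. Together with Lemma~\ref{lem:wall}(b) and \eqref{eq:dom}, this proves the first claim.

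If $\|x\|_\infty\ge B+2\ell_*\log2d$, then $1+\Sigma(x)\ge d^{-1}\cosh(2\log2d)\ge2d$. Hence $(1+\Sigma(x))^{-\beta_*}\le e^{-\Lambda}$, and the second claim follows from \eqref{eq:dom}.
\end{proof}

\section{Moving wall walk}\label{sec:moving}
The position of the ceiling depends on $n$. To avoid this, we now move the wall only where the current vector is supported, and only for one step. Fix $\beta\ge2$ in Definition~\ref{def:wall}.

\begin{lemma}\label{lem:transport}
The increasing bijection $Q_\tau$ of $\R$ which pushes $\rho_0$ forward to $\rho_\tau$ satisfies $|Q_\tau(x)-x|\le\ell\tau$ for all $x$.
\end{lemma}
\begin{proof}
Both densities are even, so $Q_\tau$ is odd and we may assume $x\ge0$. Put $U_\tau=V+\beta e^{-\tau}\phi$. Since $V'$ is increasing and $\sinh(y+\tau)\ge e^\tau\sinh y$ for $y\ge0$, we have
\[U_\tau'(x)\le U_0'(x)\le U_\tau'(x+\ell\tau)\qquad(x\ge0).\]
So both $\rho_0(x)/\rho_\tau(x)$ and $\rho_\tau(x+\ell\tau)/\rho_0(x)$ are nonincreasing on $[0,\infty)$. A monotone likelihood ratio implies stochastic domination. Writing $G_\tau(x)=2\int_x^\infty\rho_\tau$, we obtain
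\[G_\tau(x+\ell\tau)\le\frac{G_\tau(x+\ell\tau)}{G_\tau(\ell\tau)}\le G_0(x)\le G_\tau(x).\]
Since $G_\tau(Q_\tau(x))=G_0(x)$, it follows that $x\le Q_\tau(x)\le x+\ell\tau$.
\end{proof}

\begin{definition}\label{def:moving}
Let $J=\lceil\Lambda/\beta\rceil$, and let $\pi$ be the distribution on $\{0,\ldots,J\}$ with $\pi_j\propto e^{-\beta j}$. Given an admissible $v$, put
\[\bar\mu=\sum_{j=0}^J\pi_j\mu_j,\qquad q_j(z)=\frac{\pi_j\mu_j(z)}{\bar\mu(z)}.\]
Let $T_j\colon\R^n\to\R^n$ apply $Q_{jw_u}$ in coordinate $u$, so that $T_j$ pushes $\mu_0$ forward to $\mu_j$. A step of the \emph{moving wall walk} from $y$ to $y'$ has three parts.
\begin{enumerate}
\item Sample $j\sim\pi$ and set $z=T_j(y)$.
\item Take a $\bar\mu$-step along $v$, reaching $z'=z+\eta v$.
\item Sample $j'$ with probability $q_{j'}(z')$ and set $y'=T_{j'}^{-1}(z')$.
\end{enumerate}
\end{definition}

The increment $y'-y$ need not be a multiple of $v$. However, Lemma~\ref{lem:transport} gives
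\begin{equation}\label{eq:error}
\big|\eta v(u)-(y'(u)-y(u))\big|\le\ell\,v(u)^2(j+j').
\end{equation}
The next lemma shows that the levels $j'$ are independent across time, which will let us sum these errors.

\begin{lemma}\label{lem:stationary}
Run the moving wall walk along fixed admissible vectors $v_1,v_2,\ldots$ from $y_0\sim\mu_0$, and let $j_i,z_i,j_i',y_i$ be the values of $j,z,j',y'$ at step $i$. Then $z_i$ has the law $\bar\mu$ associated with $v_i$, and $(y_i,j_1',\ldots,j_i')$ has the product law $\mu_0\otimes\pi^{\otimes i}$.
\end{lemma}
\begin{proof}
We use induction on $i$. Condition on $j_1',\ldots,j_{i-1}'$, under which $y_{i-1}$ still has law $\mu_0$. Then $z_i\sim\bar\mu$, and so $z'\sim\bar\mu$ by Lemma~\ref{lem:step}. The pair $(j_i',z')$ therefore has density $(j,z)\mapsto\pi_j\mu_j(z)$. Hence $j_i'\sim\pi$, and given $j_i'$ the point $y_i=T_{j_i'}^{-1}(z')$ has law $\mu_0$.
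\end{proof}

\begin{lemma}\label{lem:balanced}
If $v$ is admissible and $z\sim\bar\mu$, then $z$ is $(\bar\mu,v)$-balanced with probability at least $1-8e^{-\Lambda}$.
\end{lemma}
\begin{proof}
We have $\E q_J(z)=\pi_J\le e^{-\beta J}\le e^{-\Lambda}$. By Markov's inequality and Lemma~\ref{lem:wall}(b), with probability at least $1-8e^{-\Lambda}$ both $q_J(z)\le1/7$ and $K(z)\le1/3$. Fix such a $z$.

Call a level $j<J$ \emph{good} if $S_j(z)\le6$, and \emph{bad} otherwise. For bad $j$, Lemma~\ref{lem:wall}(c) gives $q_{j+1}(z)\ge e^\beta q_j(z)\ge7q_j(z)$. The bad levels thus carry at most $1/7$ of the total weight $\sum_jq_j(z)=1$, and the good levels carry at least $5/7$. For good $j$, Lemma~\ref{lem:wall}(a) gives $D_v(-\log\mu_j)(z)\le2/3$. By Cauchy--Schwarz,
\[\sqrt{\bar\mu(z+v)\bar\mu(z-v)}\ge\sum_{j\text{ good}}\pi_j\sqrt{\mu_j(z+v)\mu_j(z-v)}\ge\frac57e^{-1/3}\bar\mu(z)>\frac12\bar\mu(z).\]
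Now apply Lemma~\ref{lem:step}.
\end{proof}

\section{Algorithmic applications}\label{sec:alg}
Signs are extracted from three copies of a walk by the following lemma.

\begin{lemma}[Three-way coupling, {\cite[Section~2]{Ade26}}]\label{lem:coupling}
Let $a_k,b_k\in[0,1/3]$ satisfy $a_k+b_k\ge1/3$ for $k=1,2,3$. One can sample in constant time $(\eta_1,\eta_2,\eta_3)\in\{-1,0,1\}^3$ such that $\PP(\eta_k=1)=a_k$, $\PP(\eta_k=-1)=b_k$, and $\eta_1+\eta_2+\eta_3\in\{\pm1\}$ always.
\end{lemma}

A \emph{coupled $\mu$-step along $v$} from three points is defined as follows. If all three points are $(\mu,v)$-balanced, take their $\mu$-steps jointly using Lemma~\ref{lem:coupling}, and output the sign $\eta_1+\eta_2+\eta_3$. Otherwise take the steps independently, output $+1$, and say that the step \emph{fails}. In both cases, conditionally on the entire past, each point performs an ordinary $\mu$-step.

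\begin{algorithm}[ht]
\caption{\textsc{Ceiling}$(v_1,\ldots,v_t)$}
Sample $y^1,y^2,y^3$ independently from $\nu$\\
\For{$1\le i\le t$}{
Move $y^1,y^2,y^3$ by a coupled $\nu$-step along $v_i$, and let $\epsilon_i$ be its output}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{MovingWall}$(v_1,\ldots,v_t)$}
$\beta\leftarrow\max\{2\log\Delta,\ \Lambda/\log2d\}$\\
Sample $y^1,y^2,y^3$ independently from $\mu_0$\\
\For{$1\le i\le t$}{
Apply part (1) of Definition~\ref{def:moving}, with $v=v_i$, to each $y^k$ independently, giving $z^k$\\
Move $z^1,z^2,z^3$ by a coupled $\bar\mu$-step along $v_i$, and let $\epsilon_i$ be its output\\
Apply part (3) to each $z^k$ independently, giving the new $y^k$}
\end{algorithm}

Since the vectors are fixed in advance, each of the three copies, viewed alone, is exactly the walk of Section~\ref{sec:ceiling} or Section~\ref{sec:moving}. Write $y_i^k$ for the state of copy $k$ at time $i$, and $\eta_i^k$ for its coefficient. If no step fails, then
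\begin{equation}\label{eq:sum}
\sum_{i\le t'}\epsilon_iv_i=\sum_{k=1}^3\sum_{i\le t'}\eta_i^kv_i\qquad\text{for all }t'\le t.
\end{equation}

\begin{theorem}\label{thm:ceiling}
On admissible vectors, with probability at least $1-\delta$, \textsc{Ceiling} has prefix discrepancy $O(\sqrt d+\sqrt{L\log2d}+\sqrt L\log\log4n)$.
\end{theorem}
\begin{proof}
Every $y_i^k$ has law $\nu$. By Lemma~\ref{lem:ceiling}, except with probability $3(4t+2(t+1))e^{-\Lambda}\le\delta$, no step fails and every state has $\ell_\infty$ norm at most $B+2\ell_*\log2d$. The right side of \eqref{eq:sum} then equals $\sum_k(y^k_{t'}-y^k_0)$, which has norm at most $6(B+2\ell_*\log2d)$.

Here $b=O(\sqrt d+\sqrt\Lambda)$, $\ell=O(\sqrt\Lambda)$, and $\ell_*\log2d=O(\sqrt{\Lambda\log2d}+\log2d)$. Finally, $\log(1+x)\le\sqrt x$ gives
\[\log\Big(2+\frac{2d\log4n}\Lambda\Big)\le\log2+\sqrt{d/\Lambda}+\log\log4n,\]
and the bound follows.
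\end{proof}

\begin{theorem}\label{thm:moving}
Suppose that the vectors are admissible and $\sum_iv_i(u)^2\le\Delta$ for all $u$, where $\Delta\ge3$. With probability at least $1-\delta$, \textsc{MovingWall} has prefix discrepancy $O(\sqrt d+\sqrt{L\log2d}+\sqrt{\log\Delta}\log2d)$.
\end{theorem}
\begin{proof}
Consider one copy, and put $H=b+\ell\log(2+2d\Lambda/\beta)$. By Lemmas~\ref{lem:stationary} and~\ref{lem:wall}(d), all of its states satisfy $\|y_i\|_\infty\le H$ except with probability $2n(t+1)e^{-\Lambda}$. By Lemma~\ref{lem:balanced}, it is balanced at every step except with probability $8te^{-\Lambda}$.

Next we sum the errors in \eqref{eq:error}. Since $\pi_j\le e^{-\beta j}$ and $e^{-\beta/2}\le1/\Delta\le1/3$, a level $j\sim\pi$ satisfies $\E e^{\beta j/2}\le1+2/\Delta$. By convexity, $\E e^{w\beta j/2}\le1+2w/\Delta$ for $w\in[0,1]$. The levels $j_1,\ldots,j_t$ are independent with law $\pi$, so for every $u$,
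\[\E\exp\Big(\frac\beta2\sum_iv_i(u)^2j_i\Big)\le\exp\Big(\frac2\Delta\sum_iv_i(u)^2\Big)\le e^2.\]
By Lemma~\ref{lem:stationary}, the same holds for $j_1',\ldots,j_t'$. Hence, except with probability $2e^2ne^{-\Lambda}$, we have $\sum_iv_i(u)^2(j_i+j_i')\le4\Lambda/\beta$ for all $u$.

Over the three copies, the exceptional events have total probability at most $81nte^{-\Lambda}<\delta$. Outside them, \eqref{eq:error} and \eqref{eq:sum} bound the prefix discrepancy by $3(2H+4\ell\Lambda/\beta)$. As $\Lambda/\beta\le\log2d$, this is
\[O\Big(\sqrt d+\sqrt\Lambda+\frac\Lambda{\sqrt\beta}+\sqrt\beta\log2d\Big).\]
Substituting the value of $\beta$ finishes the proof.
\end{proof}

Theorem~\ref{thm:main} follows by running whichever algorithm has the smaller guarantee.

\subsection{Computational details}
We count real arithmetic, elementary functions, and uniform or Gaussian samples at unit cost, and do not analyze finite precision.

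The density $\rho$ can be sampled by rejection, with constant acceptance probability, using \eqref{eq:envelope} below with $s(x)$ replaced by $R$. Then $\rho_0$ can be sampled by rejection from $\rho$, and $\nu$ by rejection from $\mu_0$, each with acceptance probability at least $1/2$. If $\Sigma$ is stored for each copy, a $\nu$-step along $v$ involves only the support of $v$. Thus \textsc{Ceiling} uses $O(n+t+\nnz)$ operations in expectation.

A step of \textsc{MovingWall} also involves only the support of $v$, and there are $J+1=O(\log2d)$ levels. It uses $O(n+t+\nnz\cdot\log2d)$ operations in expectation, where we also count an evaluation of the one-dimensional quantities $Z_\tau$, $Q_\tau$, or $Q_\tau^{-1}$ as an operation.

\section{Lower bound}\label{sec:lower}
An adaptive adversary is known to gain an extra logarithm under the square root in the maximum norm \cite{Spe86}. We give a short strategy with this gain, and make it oblivious by guessing the algorithm's signs, as in \cite{AANRSW98,KRR24}.

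\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to force each of the two terms separately. Put $m=\lfloor\log_4d\rfloor$. Any signed sum of the columns of a Hadamard matrix of order $4^m$ has Euclidean norm $4^m$, and so has a coordinate of absolute value at least $2^m\ge\sqrt d/2$. The squared row norms are at most $d$. This gives the first term. Here and below, we pad with zero vectors.

For the second term, put $r=\lfloor(\log_4t)/m\rfloor\ge1$ and $k=mr$. A \emph{block} consists of $k$ vectors supported on a set $A_0$ of $4^m$ coordinates. It is generated from independent uniform signs $g_1,\ldots,g_k$ in $m$ phases.

In phase $p$, split $A_{p-1}$ into four equal parts. For $a=(a_1,a_2)\in\R^2$, let $\iota(a)$ be the vector equal to $a_1,-a_1,a_2,-a_2$ on these parts and zero elsewhere. Start with $z=0\in\R^2$ and repeat the following $r$ times: choose a unit vector $a$ orthogonal to $z$, present $\iota(a)$, and replace $z$ by $z+ga$, where $g$ is the next unused sign. At the end $\|z\|_2^2=r$. Hence $\iota(z)$ is at least $\sqrt{r/2}$ on one of the four parts, which we call $A_p$.

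If the algorithm's signs in the block equal $g_1,\ldots,g_k$, then the single coordinate in $A_m$ increases during the block by at least
\[m\sqrt{r/2}=\sqrt{mk/2}\ge\sqrt{(\log_4d)(\log_4t)/8}.\]
The prefix discrepancy is then at least half of this quantity. The $i$th vector depends only on $g_1,\ldots,g_{i-1}$, so $g_i$ is independent of everything which determines the $i$th sign of the algorithm. All $k$ signs therefore match with probability $2^{-k}$, conditionally on earlier blocks.

Present $2^k$ independent blocks, which uses $k2^k\le4^k\le t$ vectors. Some block matches with probability at least $1-1/e>1/2$. Averaging over the signs $g_i$ gives a fixed sequence with the same guarantee. The blocks may all use the same coordinates. If $n\ge dt$ they may instead use disjoint coordinates, and then each squared row norm is at most $k\le\log t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
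The lower bounds are Theorem~\ref{thm:lower}. Sparse inputs touch at most $dt$ coordinates, which can be relabeled as they appear. So with $\delta=1/t$ we may take $L=O(\log t)$. In (a) we have $\log\log4n=O(\sqrt{\log d})$, and in (b) we have $\sqrt{\log\Delta}\log2d=O(\sqrt d+\sqrt{\log d\log t})$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:core}}\label{sec:app}
\begin{proof}
Put $x_0=R-\sigma\ge R/2$. Integrating $V''$ twice gives
\[e^{-V(x)}=(1-x/R)^2e^{2x/R}\qquad(0\le x\le x_0).\]
In particular $e^{-V}\ge1/4$ on $[-R/2,R/2]$, so $\int e^{-V}\ge R/4$. For $x\ge x_0$ we have $V(x)\ge V(x_0)+(x-x_0)^2/\sigma^2$. Since $4e^2<30$, it follows that for all $x$,
\begin{equation}\label{eq:envelope}
\rho(x)\le\frac{30\,s(x)^2}{R^3}\exp\Big(-\frac{(|x|-x_0)_+^2}{\sigma^2}\Big).
\end{equation}
Using $R\ge5\sigma$, we deduce that
\[\E s(X)^{-2}\le\frac{30(2x_0+\sqrt\pi\sigma)}{R^3}\le\frac{60}{R^2},\qquad\PP(|X|>x_0)\le\frac{30\sqrt\pi\,\sigma^3}{R^3}<\frac12.\]
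Suppose that $b\ge R+\sigma^2/\ell$ and $|x|=x_0+h>b$. Then $d\,\phi_{b,\ell}(x)\le\exp(h/\ell-\sigma^2/\ell^2)\le\exp(h^2/(2\sigma^2))$, by the AM--GM inequality. So \eqref{eq:envelope} gives
\[d\,\E\phi_{b,\ell}(X)\le30\sqrt{2\pi}\,\sigma^3/R^3<1.\]

Finally, if $f'$ is locally Lipschitz, then $D_af(x)$ is at most $a^2$ times the essential supremum of $f''$ on $[x-|a|,x+|a|]$. The function $s$ is $1$-Lipschitz and at least $2$, so $s\ge s(x)/2$ on this interval. This gives the bound on $D_aV$. Also $\phi_{b,\ell}''\le(\phi_{b,\ell}+1/d)/\ell^2$ almost everywhere, and $\log(\phi_{b,\ell}+1/d)$ is $(1/\ell)$-Lipschitz. Since $|a|\le1\le\ell$, this gives the bound on $D_a\phi_{b,\ell}$.
\end{proof}

\end{document}
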